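\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{THMs}{Theorem}[section]
\newtheorem{LEM}{Lemma}
\newtheorem{CLA}{Claim}
\newcommand{\oC}{\overrightarrow{C}}
\newcommand{\iC}{\overleftarrow{C}}

\begin{document}
\title{A short proof of the Ore-type theorem for tough graphs and of its extremal case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
Let $G$ be a $t$-tough graph of order $n\ge 3$ in which any two nonadjacent vertices have degree sum at least $\frac{2n}{t+1}-2$. Sanka and Shan proved that $G$ is hamiltonian, unless the bound is attained and $G$ is the join of a graph of order $\frac{n-1}{2}$ with an edgeless graph of order $\frac{n+1}{2}$. We give a short, self-contained proof of this theorem, including the extremal case. The vertices of small degree form a clique, and we work only with cycles through this clique. For $2$-connected graphs, the proof shows that $G$ is hamiltonian as soon as one of every two nonadjacent vertices has degree greater than $\frac{n}{t+1}-1$.

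\section{Introduction}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood and $d(v)$ for its degree, and we put $N_I(v)=N(v)\cap I$ for $I\subseteq V(G)$. The minimum degree is $\delta(G)$, and $\sigma_2(G)$ is the least degree sum of two distinct nonadjacent vertices ($\infty$ if there are none). A \emph{clique} is a possibly empty set of pairwise adjacent vertices.

For a real number $t\ge 0$, a graph $G$ is \emph{$t$-tough} if $|S|\ge tc$ whenever $S\subseteq V(G)$ and $G-S$ has $c\ge 2$ components. The notion is due to Chv\'atal~\cite{Chvatal}, who conjectured that some fixed toughness forces a hamiltonian cycle in every graph of order at least three. No value below $\frac94$ suffices~\cite{BBV}. We refer to~\cite{survey} for the history of the conjecture, and to the preprint~\cite{announced} for a recently announced proof.

By the theorems of Dirac~\cite{Dirac} and Ore~\cite{Ore}, a graph $G$ of order $n\ge3$ is hamiltonian if $\delta(G)\ge \frac n2$ or, more generally, if $\sigma_2(G)\ge n$. Toughness allows the first bound to be lowered.

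\begin{THMs}[Bauer, Broersma, van den Heuvel, and Veldman~\cite{BBHV}]\label{thm:BBHV}
Every $t$-tough graph $G$ of order $n\ge3$ with $\delta(G)>\frac{n}{t+1}-1$ is hamiltonian.
\end{THMs}

Shan~\cite{Shan} reached the same conclusion from $\sigma_2(G)>\frac{2n}{t+1}+t-2$, and conjectured both the sharp bound and the extremal graphs. Sanka and Shan settled the two conjectures. Let $\mathcal H$ consist of the joins of an arbitrary graph of order $k$ with an edgeless graph of order $k+1$, for all $k\ge1$.

\begin{THM}[Sanka and Shan~\cite{SS}]\label{main}
The following hold for every $t$-tough graph $G$ of order $n\ge3$.
\begin{enumerate}[(a)]
\item $G$ is hamiltonian whenever $\sigma_2(G)>\frac{2n}{t+1}-2$.
\item $G$ is hamiltonian or belongs to $\mathcal H$ whenever $\sigma_2(G)=\frac{2n}{t+1}-2$.
\end{enumerate}
\end{THM}

We give a simpler proof of Theorem~\ref{main}, which assumes none of the results above. It follows the method of~\cite{BBHV}, in the form used in~\cite{Shan,SS}, which builds on Veldman's $D_\lambda$-cycles~\cite{Veldman}. One chooses a cycle that leaves the smallest possible components, constructs along it many vertex sets with no edges between them, and applies toughness. The proof in~\cite{SS} needs three such constructions (Lemma~3, Lemma~4, and Claim~4 there).

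Our new step is to require the cycle to contain all vertices of degree less than $\sigma_2(G)/2$. As is well known, these vertices form a clique. The requirement therefore affects at most one of the constructed sets, and this loss is affordable. One construction then proves part (a) and reduces part (b) to a cycle missing a single vertex. It also gives a stronger result for $2$-connected graphs.

\begin{THM}\label{thm:max}
A $2$-connected $t$-tough graph of order $n$ is hamiltonian if $\max\{d(u),d(v)\}>\frac{n}{t+1}-1$ for all distinct nonadjacent vertices $u$ and $v$.
\end{THM}

For part (b), we start from observations of Sanka and Shan, which we prove again. The second assertion of our Lemma~\ref{lem:ind} is their Claim~6, and our Claim~\ref{cla:intervals} recasts their Claims~7--9 and the opening of their Claim~10 as one statement about intervals. Exchanging the vertex missed by the cycle is also a device of~\cite{SS}, and the Petersen graph has to be excluded in both proofs. The saving here comes from applying the interval statement to a second cycle. This determines the structure at once and replaces the case analysis in their Claims~A--D.

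Section~2 contains two lemmas and the proof of Theorem~\ref{thm:max}. Theorem~\ref{main} is proved in Section~3.

\section{Preliminary results}

Every cycle $C$ comes with an orientation. The successor and predecessor of a vertex $v$ on $C$ are $v^+$ and $v^-$, and $W^{\pm}=\{w^{\pm}:w\in W\}$ for $W\subseteq V(C)$. The path from $u$ to $v$ along the orientation is $u\oC v$, and the path from $u$ to $v$ against it is $u\iC v$.

Two vertex sets are \emph{remote} if they are disjoint and no edge joins them. Let $A_1,\dots,A_m$, with $m\ge2$, be nonempty pairwise remote sets in a $t$-tough graph of order $n$. Deleting all other vertices leaves at least $m$ components, so
\begin{equation}\label{eq:tough}
n\ge |A_1|+\dots+|A_m|+tm.
\end{equation}

\begin{LEM}\label{lem:ind}
Let $I$ be an independent set with $|I|\ge2$ in a $t$-tough graph of order $n$. Then $|I|\le\frac{n}{t+1}$. If equality holds, then every vertex outside $I$ has at least two neighbors in $I$.
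\end{LEM}

\begin{proof}
Apply~\eqref{eq:tough} to the singletons of $I$. A vertex outside $I$ with at most one neighbor in $I$ can be added to one of these singletons so that the sets stay remote, and then $n\ge(t+1)|I|+1$.
\end{proof}

The next lemma is the main step.

\begin{LEM}\label{lem:clique}
Let $G$ be a non-hamiltonian $2$-connected $t$-tough graph of order $n$, and let $K$ be a clique of $G$. Then there is a vertex $x\notin K$ such that
\begin{enumerate}[(i)]
\item $d(x)\le\frac{n}{t+1}-1$, and
\item if $d(x)=\frac{n}{t+1}-1$ and $K\subseteq N(x)$, then $G-x$ is hamiltonian.
\end{enumerate}
\end{LEM}

\begin{proof}
Some cycle contains $K$: this is clear if $|K|\ge3$, and follows from $2$-connectivity otherwise. Among these cycles, choose $C$ to minimize first the largest order $\lambda$ of a component of $G-V(C)$, and then the number of components of order $\lambda$. Let $H$ be a component of order $\lambda$, and take any $x\in V(H)$. Let $W=\{w_1,\dots,w_k\}$ be the set of vertices of $C$ with a neighbor in $H$, indexed modulo $k$ in their order along $C$. By $2$-connectivity, $k\ge2$.

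For a possibly empty path $P$ in $C-W$, let $\widehat P$ consist of the vertices of $P$ and of all components of $G-V(C)$ with a neighbor on $P$. This set is remote from $V(H)$. For two disjoint such paths $P$ and $Q$, the sets $\widehat P$ and $\widehat Q$ are remote exactly when $P$ and $Q$ are not joined by a \emph{link}, that is, a path with no internal vertex on $C$ (possibly a single edge). Call $P$ \emph{disposable} if $|\widehat P|<\lambda$ and $V(P)\cap K=\emptyset$. The choice of $C$ has the following consequence.

\begin{itemize}
\item[$(*)$] \emph{If $P$ and $Q$ are disposable and $\widehat P$ and $\widehat Q$ are remote, then no cycle meets $H$ and contains all of $V(C)\setminus(V(P)\cup V(Q))$.}
\end{itemize}
Indeed, such a cycle $C'$ contains $K$, and each component of $G-V(C')$ lies in $\widehat P$, in $\widehat Q$, or in a component of $G-V(C)$. So each component of $G-V(C')$ of order at least $\lambda$ is a component of $G-V(C)$ other than $H$, contrary to the choice of $C$.

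The part of $C$ strictly between $w_i$ and $w_{i+1}$ can be replaced by a path in $H$. By $(*)$ with $Q$ empty, this part is not disposable. Let $P_i$ be its shortest initial subpath that is not disposable. Then $P_i$ is nonempty and starts at $w_i^+$.

We claim that $\widehat P_1,\dots,\widehat P_k$ are pairwise remote. Otherwise, for some $i\ne j$, a link $R$ joins a vertex $y$ of $P_i$ to a vertex $z$ of $P_j$. Let $P$ be the part of $P_i$ strictly before $y$, let $Q$ be the part of $P_j$ strictly before $z$, and choose $R$ to minimize $|V(P)|+|V(Q)|$. Then $P$ and $Q$ are disposable, and no link joins them. Also $R$ avoids $H$, since $y\notin W$. Closing the path $w_j\iC yRz\oC w_i$ through $H$ gives a cycle that contradicts $(*)$. This proves the claim.

Each $P_i$ meets $K$ or satisfies $|\widehat P_i|\ge\lambda$. Since $K$ is a clique, at most one $P_i$ meets $K$. Hence the $k+1$ pairwise remote sets $V(H),\widehat P_1,\dots,\widehat P_k$ have at least $k\lambda+1$ vertices in total, and~\eqref{eq:tough} gives
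\begin{equation}\label{eq:count}
n\ge k\lambda+1+t(k+1)=(t+1)(k+\lambda)+(k-t-1)(\lambda-1).
\end{equation}
As $W$ separates $H$ from $P_1$, we have $k\ge2t$. Together with $k\ge2$, this gives $k\ge t+1$. Therefore $d(x)+1\le k+\lambda\le\frac{n}{t+1}$, which proves (i).

Under the hypotheses of (ii), we have $n=(t+1)(k+\lambda)$ and $K\subseteq W$. Now no $P_i$ meets $K$, so the lower bound in~\eqref{eq:count} increases by $\lambda-1$. This forces $\lambda=1$. Thus $\{x\}\cup W^+$ has $\frac{n}{t+1}$ vertices, and it is independent because $w_i^+\in\widehat P_i$. If some vertex $y\ne x$ were outside $C$, then $y$ would be nonadjacent to $x$, and Lemma~\ref{lem:ind} would give it two distinct neighbors $w_i^+$ and $w_j^+$. The cycle $xw_j\iC w_i^+yw_j^+\oC w_ix$ would contradict $(*)$ with $P$ and $Q$ empty. So $C$ is a hamiltonian cycle of $G-x$.
\end{proof}

Theorem~\ref{thm:max} follows from Lemma~\ref{lem:clique}(i), with $K$ the set of vertices of degree at most $\frac{n}{t+1}-1$.

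\section{Proof of Theorem~\ref{main}}

Put $k=\frac{n}{t+1}-1$, and suppose that $G$ is not hamiltonian and $\sigma_2(G)\ge2k$. We must show that $\sigma_2(G)=2k$ and $G\in\mathcal H$.

If $G-S$ is disconnected for some $S$ with $|S|\le1$, then $t\le\frac12$, and two vertices in different components have degree sum at most $n-1$. So $\frac{4n}{3}-2\le2k\le\sigma_2(G)\le n-1$. This forces $n=3$ and $\sigma_2(G)=2k=2$, whence $G=K_{1,2}\in\mathcal H$. We may thus assume that $G$ is $2$-connected.

Apply Lemma~\ref{lem:clique} to the clique $K=\{v:d(v)<\sigma_2(G)/2\}$. The resulting vertex $x$ satisfies
\[
2k\le\sigma_2(G)\le2d(x)\le2k.
\]
Hence $\sigma_2(G)=2k$, and Theorem~\ref{main}(a) is proved.

We turn to (b). We now know that $k=d(x)$ is an integer with $k\ge2$. Each $v\in K$ has $d(v)+d(x)<\sigma_2(G)$, so $K\subseteq N(x)$. By Lemma~\ref{lem:clique}(ii), $G-x$ is hamiltonian.

Call $(x,C)$ a \emph{good pair} if $x$ is any vertex with $d(x)\ge k$ and $C$ is an oriented hamiltonian cycle of $G-x$. We have shown that a good pair exists, and what follows applies to every good pair.

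Let $W=N(x)$ and $I=\{x\}\cup W^+$. The set $I$ is independent: for distinct $v,w\in W$, an edge $xw^+$ or $v^+w^+$ would give the hamiltonian cycle $xw^+\oC wx$ or $xw\iC v^+w^+\oC vx$, respectively. By symmetry, $W^-$ is independent too. Since $|I|\ge k+1=\frac{n}{t+1}$, Lemma~\ref{lem:ind} gives $d(x)=k$ and
\begin{equation}\label{eq:two}
|N_I(y)|\ge2\quad\text{for every } y\in V(G)\setminus I.
\end{equation}
List $W$ as $w_1,\dots,w_k$ along $C$, with indices modulo $k$, and put
\[
u_j=w_j^+\qquad\text{and}\qquad T_j=u_j^+\oC w_{j+1}.
\]
The paths $T_1,\dots,T_k$ partition $V(G)\setminus I$. Also $d(u_j)\ge\sigma_2(G)-d(x)=k$ for every $j$.

\begin{CLA}\label{cla:intervals}
As $y$ runs along $T_j$, the sets $N_I(y)$ partition the sequence
\[
u_j,\ u_{j-1},\ \dots,\ u_{j-k+1}=u_{j+1},\ x
\]
from left to right into intervals, each with at least two terms. In particular,
\begin{equation}\label{eq:chord}
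w_{j-1}^+w_j^{++}=u_{j-1}u_j^+\in E(G)\quad\text{for every } j.
\end{equation}
\end{CLA}

\begin{proof}
By symmetry, take $j=k$. Let $yy^+$ be an edge of $T_k$, and suppose that $yu_p$ and $y^+u_q$ are edges, where $1\le p,q\le k$. We show that $p>q$.

If $p<q$, then $yu_p\oC w_qxw_p\iC y^+u_q\oC y$ is a hamiltonian cycle of $G$. Suppose that $p=q$. By~\eqref{eq:two}, $u_p^+$ is adjacent to $x$ or to some $u_r\ne u_p$. Accordingly, $xu_p^+\oC w_px$ or $xw_r\iC u_p^+u_r\oC w_px$ is a hamiltonian cycle of $G-u_p$. It contains all of the paths $T_1,\dots,T_k$, so we can insert $u_p$ between $y$ and $y^+$, a contradiction.

Thus $p>q$. Moreover, the only neighbor of $x$ on $T_k$ is its last vertex. So every vertex of $N_I(y)$ strictly precedes every vertex of $N_I(y^+)$ in the sequence. By~\eqref{eq:two}, the sets $N_I(y)$ with $y\in V(T_k)$ have at least two elements each, and it follows that they are pairwise disjoint and occur in the stated order.

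By symmetry, each vertex of $I$ has at most one neighbor on each of $T_1,\dots,T_k$. Its degree is at least $k$, so it has exactly one on each. Hence the sets cover the sequence.
\end{proof}

\begin{CLA}\label{cla:short}
For each $j$, either $T_j$ is the single vertex $w_{j+1}$ and $N_I(w_{j+1})=I$, or $T_j$ is an edge $z_jw_{j+1}$ with
\[
N_I(z_j)=I\setminus\{u_{j+1},x\}\qquad\text{and}\qquad N_I(w_{j+1})=\{u_{j+1},x\}.
\]
The second case requires $k\ge3$.
\end{CLA}

\begin{proof}
If $k=2$, then the sequence in Claim~\ref{cla:intervals} has three terms, so there is only one interval. Let $k\ge3$, and take $j=1$ by symmetry. It suffices to show that $u_3u_1^+\in E(G)$, for then the first interval contains every term except possibly the last two, $u_2$ and $x$.

By~\eqref{eq:chord}, both $u_1u_2^+$ and $u_2u_3^+$ are edges. The cycle
\[
C'=xw_1\iC u_2^+u_1\oC w_2x,
\]
oriented as written, gives a good pair $(u_2,C')$. It traverses the path $u_3^+u_3w_3\iC u_2^+u_1u_1^+$ in this order. The vertex $u_2$ is not adjacent to $u_3$, and its only neighbor on $T_2$ is $u_2^+$. So, among the neighbors of $u_2$ along $C'$, the next one after $u_3^+$ is $u_2^+$. Now~\eqref{eq:chord}, applied to $(u_2,C')$, says that the successor of $u_3^+$ on $C'$ is adjacent to the second successor of $u_2^+$ on $C'$. That is, $u_3u_1^+\in E(G)$.
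\end{proof}

If every $T_j$ is a single vertex, then $V(G)=W\cup I$, and all $k$ vertices of $W$ are adjacent to all $k+1$ vertices of the independent set $I$. Thus $G\in\mathcal H$, as required.

Suppose instead that some $T_j$ is an edge, so that $k\ge3$. By~\eqref{eq:chord}, $u_{j-1}$ is adjacent to $z_j\in W^-$. As $W^-$ is independent, $u_{j-1}\ne w_j^-$, and so $T_{j-1}$ is an edge as well. Going around $C$, we obtain
\[
C=w_1u_1z_1w_2u_2z_2\cdots w_ku_kz_kw_1,
\]
where $u_iz_j\in E(G)$ exactly when $i\not\equiv j+1\pmod k$. If $k\ge4$, then $xw_4\oC u_1z_3u_3z_1\oC w_3x$ is a hamiltonian cycle of $G$, a contradiction.

Hence $k=3$, $n=10$, and $t=\frac{n}{k+1}-1=\frac32$. (The edges found so far form the Petersen graph.) Consider the sets
\[
\{x,w_3\},\qquad\{u_1,z_1\},\qquad\{u_2,z_3\}.
\]
By Claim~\ref{cla:short} and the independence of $I$, no edge between two of them has an end in $I$. The vertices $z_1,z_3\in W^-$ are nonadjacent. Finally, Claim~\ref{cla:short} for the reverse orientation of $C$ shows that $z_2$ is the only neighbor of $w_3$ in $W^-$. So the three sets are pairwise remote, and~\eqref{eq:tough} gives $10\ge6+3\cdot\frac32$. This contradiction proves Theorem~\ref{main}(b). \qed

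\end{document}
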